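\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{cleveref}

\declaretheorem[style=plain,name=Theorem]{theorem}
\declaretheorem[style=plain,sibling=theorem,name=Lemma]{lemma}
\declaretheorem[style=plain,sibling=theorem,name=Corollary]{corollary}
\crefname{theorem}{Theorem}{Theorems}
\crefname{lemma}{Lemma}{Lemmas}
\crefname{corollary}{Corollary}{Corollaries}
\crefname{section}{Section}{Sections}

\newcommand{\prb}[1]{\textnormal{\scshape #1}}
\newcommand{\MM}{\prb{Maxmin E$k$-SAT Reconfiguration}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The Approximation Threshold of\\ Maxmin E$k$-SAT Reconfiguration}
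\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \MM, one satisfying assignment of an E$k$-CNF formula has to be turned into another by flipping one variable at a time, and the smallest fraction of clauses satisfied on the way is to be maximized. Hirahara and Ohsaka proved that the best approximation factor is $1-\Theta(1/k)$. Their bounds place the hidden constant between roughly $1/10$ and $2$.

We determine this constant, together with the order of the next term: unless $\cP=\PSPACE$, the best polynomial-time factor is $1-1/(k+\Theta(1))$. For every $k\geq 25$, we give a deterministic algorithm with factor $1-1/(k+1/6)$. For an absolute constant $b$ and every $k\geq3$, it is $\PSPACE$-hard to beat $1-1/(k+b)$. For every $k\geq5$, it is $\NP$-hard to beat $1-1/(k+7)$ by any fixed amount.

The algorithm rests on an exact extremal result. For $k\geq25$, any two satisfying assignments are joined by a sequence of linear length that never violates more than a $1/k$ fraction of the clauses, and $1/k$ cannot be lowered. We also settle the leading constant for formulas in which every variable occurs in a small fraction of the clauses. There the threshold is $1-1/(ek)\pm O(1/k^2)$.
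\end{abstract}

\section{Introduction}\label{sec:intro}
The satisfying assignments of a Boolean formula form a subgraph of the hypercube. A basic reconfiguration problem is to decide whether two given assignments lie in the same component of this subgraph. For $k$-CNF formulas, the problem is in $\cP$ when $k\leq2$ and is $\PSPACE$-complete when $k\geq3$~\cite{GKMP09}. If the two assignments are not connected, one can still move from one to the other by violating some clauses on the way. Ito et al.~\cite{IDHPSUU11} introduced the problem of keeping the number of violated clauses small throughout such a move.

For the static problem \prb{Max E$k$-SAT}, the limit of efficient approximation is known: a random assignment achieves the factor $1-2^{-k}$, and H{\aa}stad~\cite{Has01} showed that this is optimal for $k\geq3$. The reconfiguration version behaves differently, since the necessary loss is of order $1/k$~\cite{HO25}. The known upper and lower bounds on this loss differ by a factor of more than $15$ for large $k$. In this paper, we bring them within a factor of $1+O(1/k)$ of each other.

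\subsection{Our problem}
An \emph{E$k$-CNF formula} is a list of clauses, each of which consists of $k$ literals on $k$ distinct variables. A clause may appear in the list more than once; we also treat the case where this is forbidden. A \emph{reconfiguration sequence} is a sequence of assignments in which consecutive assignments differ in exactly one variable. Its \emph{length} is the number of flips. Its \emph{loss} is the largest fraction of clauses violated by one of its assignments, and its \emph{value} is one minus its loss. For a fixed integer $k$, we study the following problem.

\begin{description}[leftmargin=1em,nosep,topsep=1em]
\item[Problem] \MM
\item[Input] An E$k$-CNF formula $\varphi$ and two satisfying assignments $x$ and $y$ of $\varphi$.
\item[Output] A reconfiguration sequence from $x$ to $y$ of maximum value.
\end{description}

We write $\opt$ for the maximum value. An algorithm has \emph{approximation factor} $\alpha$ if it always returns a sequence of value at least $\alpha\cdot\opt$.

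\paragraph{Related work.}
Ito et al.~\cite{IDHPSUU11} proved that it is $\NP$-hard to beat the factor $15/16$ for $k=5$, and asked for $\PSPACE$-hardness of approximation. This was obtained from the probabilistically checkable reconfiguration proof (PCRP) theorem~\cite{HO24a,GKMRW} and the gap-preserving reductions of Ohsaka~\cite{Ohs23}. Tight thresholds have since been found for \prb{Minmax Set Cover Reconfiguration}~\cite{HO24b} and for \prb{Maxmin $2$-CSP Reconfiguration}~\cite{GKMRW,HO26}. For every arity $q$, the paper~\cite{HO26} also determines the factor at which \prb{Maxmin $q$-CSP Reconfiguration} over large alphabets becomes $\PSPACE$-hard.

The closest earlier work is that of Hirahara and Ohsaka~\cite{HO25}, which contains the best previous bounds for our problem. They gave a deterministic algorithm with factor $1-\frac1{k-1}-\frac1k$. They proved $\PSPACE$-hardness of the factor $1-\frac1{10k}$ for large $k$, and more precisely of $1-\frac{3-\varepsilon}{28k}$. This hardness holds even if each variable occurs in a vanishing fraction of the clauses. They also proved $\NP$-hardness of the factor $1-\frac1{8k}$.

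We use two ideas from~\cite{HO25}. The first is to pass through a uniformly random assignment, flipping variables in random order. The second is to use Horn-shaped tests, whose rejection probability first rises and then falls as more of their inputs become false.

\subsection{Our Contribution}\label{subsec:contribution}
\Cref{tab:results} compares our bounds with the earlier ones.

\begin{table}[t]
\caption{Bounds for \MM\ for large $k$. An entry $\ell$ stands for the approximation factor $1-\ell$. Here $b$ is an absolute constant and $\beta_k=\frac1k(1-\frac1k)^{k-1}$. In the last two rows, each variable occurs in a sufficiently small fraction of the clauses.}
\label{tab:results}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|c|l}
\hline
formulas & type of bound & known~\cite{HO25} & this paper\\ \hline
general & algorithm & $\frac1{k-1}+\frac1k$ & $\frac1{k+1/6}$ \ [\Cref{thm:approx}]\\
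 & $\PSPACE$-hard & $\frac{3-\varepsilon}{28k}$ & $\frac1{k+b}-\varepsilon$ \ [\Cref{thm:pspace}]\\
 & $\NP$-hard & $\frac1{8k}$ & $\frac1{k+7}-\varepsilon$ \ [\Cref{thm:np}]\\ \hline
few occurrences & algorithm & $\frac1{k-1}+\frac1k$ & $\beta_k+\varepsilon$ \ [\Cref{thm:spreadalg}]\\
 & $\PSPACE$-hard & $\frac{3-\varepsilon}{28k}$ & $\frac{k}{k+b}\beta_k-\varepsilon$ \ [\Cref{thm:spreadhard}]\\ \hline
\end{tabular}
\end{table}

\paragraph*{The algorithms}
We first determine exactly how large a barrier can separate two satisfying assignments.

\begin{restatable}{theorem}{thmbarrier}\label{thm:barrier}
Let $k\geq25$. Any two satisfying assignments of an E$k$-CNF formula with $n$ variables are joined by a reconfiguration sequence of length at most $6n$ and loss at most $1/k$. Such a sequence can be found in deterministic polynomial time. The bound $1/k$ is best possible.
\end{restatable}

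Although the bound is tight, an approximation algorithm can do strictly better.

\begin{restatable}{theorem}{thmapprox}\label{thm:approx}
For every fixed $k\geq25$, \MM\ has a deterministic polynomial-time algorithm with approximation factor $1-\frac1{k+1/6}$.
\end{restatable}

The analysis of~\cite{HO25} pays about $1/k$ for leaving $x$ and another $1/k$ for reaching $y$. We separate the two costs by first moving each end to an assignment that is much cheaper to leave. This gives loss $1/k+O(k2^{-k})$. The main work is to go below $1/k$. For this we prove a stability statement: the loss can be reduced by $\Omega(1/k^2)$ unless all but an $O(1/k)$ fraction of the clauses use the same $k$ variables. In the exceptional case, exhaustive search over these variables is nearly optimal.

\paragraph*{The hardness results}
The next theorem matches \Cref{thm:approx} up to the additive constant in the denominator.

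\begin{restatable}{theorem}{thmpspace}\label{thm:pspace}
There is an absolute constant $b$ such that, for every $k\geq3$, it is $\PSPACE$-hard to distinguish instances of \MM\ with $\opt=1$ from those with $\opt\leq1-\frac1{k+b}$.
\end{restatable}

Thus, unless $\cP=\PSPACE$, the best polynomial-time factor is $1-\frac1k+\Theta(\frac1{k^2})$. The reduction is short. We apply the Horn test to $k$ fresh variables instead of to the clauses of the source formula. The test then takes almost all of the weight, and the unknown constant in the PCRP theorem affects only the second-order term. For $\NP$-hardness, that term can be made explicit.

\begin{restatable}{theorem}{thmnp}\label{thm:np}
For every $k\geq5$ and $\varepsilon>0$, it is $\NP$-hard to distinguish instances of \MM\ with $\opt=1$ from those with $\opt\leq1-\frac1{k+7}+\varepsilon$.
\end{restatable}

Both reductions repeat clauses. The leading constant does not depend on this.

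\begin{restatable}{theorem}{thmdistinct}\label{thm:distinct}
For every sufficiently large $k$, it is $\PSPACE$-hard to distinguish instances of \MM\ with $\opt=1$ from those with $\opt\leq1-\frac1k\bigl(1-\frac4{\sqrt k}\bigr)$, even if all clauses are distinct.
\end{restatable}

\paragraph*{The results when every variable occurs in few clauses}
The leading constant does depend on the presence of frequent variables. Call a formula \emph{$\gamma$-spread} if each variable occurs in at most a $\gamma$ fraction of the clauses, and let
\[
\beta_k=\max_{0\leq p\leq1}p(1-p)^{k-1}=\frac1k\Bigl(1-\frac1k\Bigr)^{k-1}=\frac1{ek}+O\Bigl(\frac1{k^2}\Bigr).
\]

\begin{restatable}{theorem}{thmspreadalg}\label{thm:spreadalg}
For every $k\geq2$ and $\varepsilon>0$, there is $\gamma>0$ with the following property. Given two satisfying assignments of a $\gamma$-spread E$k$-CNF formula, a reconfiguration sequence between them of loss at most $\beta_k+\varepsilon$ can be found in deterministic polynomial time.
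\end{restatable}

\begin{restatable}{theorem}{thmspreadhard}\label{thm:spreadhard}
Let $b$ be the constant of \Cref{thm:pspace}. For every $k\geq3$ and $\varepsilon,\gamma>0$, it is $\PSPACE$-hard to distinguish $\gamma$-spread instances of \MM\ with $\opt=1$ from those with $\opt\leq1-\frac k{k+b}\beta_k+\varepsilon$.
\end{restatable}

\paragraph{Outline.}
\Cref{sec:prelim} fixes notation and states the two known theorems that we use. \Cref{sec:alg} gives the algorithms for general formulas, and \Cref{sec:hard} gives the corresponding hardness results. Spread formulas are treated in \Cref{sec:spread}.

\section{Preliminaries}\label{sec:prelim}
Let $[t]=\{1,\ldots,t\}$. For a formula $\varphi$, we denote by $X$ its set of variables and put $n=|X|$. The \emph{weight} of a collection of clauses is the fraction of the list that it occupies. For an assignment $z\in\{0,1\}^X$, let $f(z)$ be the weight of the clauses violated by $z$. The loss of a sequence $\sigma=\langle z_0,\ldots,z_\ell\rangle$ is thus $\loss(\sigma)=\max_i f(z_i)$. For $T\subseteq X$, we write $z^T$ for the assignment obtained from $z$ by flipping the variables in $T$. Reversing a sequence does not change its loss, and the loss of a concatenation is the maximum of the losses of its parts.

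The following statement combines the PCRP theorem~\cite{HO24a,GKMRW} with \cite[Theorem~3.1]{Ohs23}.

\begin{theorem}[\cite{HO24a,GKMRW,Ohs23}]\label{thm:pcrp}
There are positive integers $b$ and $B$ for which the following problem is $\PSPACE$-hard. Given an E$3$-CNF formula in which each variable occurs in at most $B$ clauses, together with two satisfying assignments, distinguish $\opt=1$ from $\opt\leq1-1/b$.
\end{theorem}

From now on, $b$ and $B$ denote these constants. We also use H{\aa}stad's theorem with perfect completeness.

\begin{theorem}[{\cite[Theorem~6.5]{Has01}}]\label{thm:hastad}
For every $\varepsilon>0$, it is $\NP$-hard to distinguish satisfiable E$3$-CNF formulas from those in which every assignment violates at least a $\frac18-\varepsilon$ fraction of the clauses.
\end{theorem}

\section{Algorithms for General Formulas}\label{sec:alg}
In \Cref{subsec:link}, we define the risk of an assignment and show how to join two assignments of low risk. In \Cref{subsec:escape}, we move from a satisfying assignment to one of low risk. We combine the two steps in \Cref{subsec:combine}.

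\subsection{Joining Assignments of Low Risk}\label{subsec:link}
Let $k\geq3$. A \emph{random route} from an assignment $z$ is generated as follows. Give each variable an independent uniform time in $[0,1]$, and flip the variables with time at most $1/2$ in increasing order of time. Equivalently, choose a uniformly random endpoint, and flip the variables on which it differs from $z$ in uniformly random order. The route \emph{hits} a clause if some assignment on it violates that clause. The loss of the route is at most the weight of the clauses that it hits.

Consider a clause with $j$ true literals under $z$. It is hit if and only if all its true literals are flipped before any of its false literals is flipped. The probability of this event is
\[
r_0=1,\qquad r_j=\int_0^{1/2}j\,p^{j-1}(1-p)^{k-j}\,dp\quad(1\leq j\leq k).
\]
Extending the integral to $[0,1]$ gives $r_j\leq1/\binom kj$. Dropping the factor $(1-p)^{k-j}$ gives $r_j\leq2^{-j}$. We use the first bound for $j\leq k-2$ and the second for $j\geq k-1$. Since $\binom k2\leq2^{k-1}$, we obtain
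\begin{equation}\label{eq:r}
r_1\leq\frac1k,\qquad r_j\leq\frac2{k(k-1)}\quad(2\leq j\leq k).
\end{equation}

The \emph{risk} $\rho(z)$ is the expected weight of the clauses hit by a random route from $z$. Put $\delta=(k+2)2^{-k}$. We have $\sum_{j\geq1}\binom kj j\,p^{j-1}(1-p)^{k-j}=k$ for all $p$. Hence a uniformly random assignment $a$ satisfies
\begin{equation}\label{eq:meanrisk}
\E\,\rho(a)=2^{-k}\sum_{j=0}^k\binom kj r_j=2^{-k}\Bigl(1+\frac k2\Bigr)=\frac\delta2.
\end{equation}

\begin{lemma}\label{lem:link}
For any assignments $z_1$ and $z_2$, one can find in deterministic polynomial time a reconfiguration sequence from $z_1$ to $z_2$ of length at most $4n$ and loss at most
\[
M=\max\{\rho(z_1),\rho(z_2)\}+\delta.
\]
\end{lemma}
\begin{proof}
For $i\in\{1,2\}$, take a random route from $z_i$. Let $H_i$ be the weight that it hits, and let $z_i'$ be its endpoint. By \eqref{eq:meanrisk},
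\[
\E\bigl[H_i+2\rho(z_i')\bigr]=\rho(z_i)+\delta\leq M.
\]
Fix a route with $H_i+2\rho(z_i')\leq M$. Its loss is at most $M$, and $\rho(z_i')\leq M/2$.

Now choose one uniformly random assignment $a$. Go from each of $z_1'$ and $z_2'$ to $a$ by flipping the differing variables in uniformly random order. Each of these two sequences is distributed as a random route. The expected sum of the weights that they hit is therefore $\rho(z_1')+\rho(z_2')\leq M$. Fix an outcome for which the sum is at most $M$. The four routes together form the required sequence.

Both choices can be made by the method of conditional expectations. We first fix the endpoint one variable at a time, and then fix the orders one position at a time. Consider a clause with $j$ true literals. Given the endpoint, it cannot be hit unless all its true literals are flipped. If they are, and $s$ of its false literals are flipped, then it is hit with probability $1/\binom{j+s}j$. Given only part of the endpoint, we average this expression over a binomial distribution. The conditional expectation of $\rho(z_i')$ is likewise a sum of binomial averages. Given a prefix of an order, the event is either decided or has the same form for the remaining variables. So all conditional expectations are computable in polynomial time.
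\end{proof}

By \eqref{eq:r}, a satisfying assignment has risk at most $1/k$. This already gives the optimal leading constant.

\begin{corollary}\label{cor:allk}
For every $k\geq3$, a reconfiguration sequence of loss at most $1/k+(k+2)2^{-k}$ between two given satisfying assignments can be found in deterministic polynomial time.
\end{corollary}

\subsection{Leaving a Satisfying Assignment}\label{subsec:escape}
For the rest of \Cref{sec:alg}, let $k\geq25$. Let $1-\eta$ be the largest weight of a collection of clauses that all have the same set of variables. Define
\[
\lambda=\frac1{k+1/6},\qquad \Lambda=\max\Bigl\{\lambda,\ \frac{1-\eta/2}k\Bigr\}\leq\frac1k.
\]
The aim of this subsection is the following stability statement.

\begin{lemma}\label{lem:escape}
From any satisfying assignment $x$, one can find in deterministic polynomial time a reconfiguration sequence of length at most $n$ and loss at most $\Lambda$ that ends at an assignment $z$ with $\rho(z)+\delta\leq\lambda$.
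\end{lemma}

Fix $x$. A clause is \emph{tight} if exactly one of its literals is true under $x$, and \emph{loose} otherwise. Let $\mu$ be the weight of the loose clauses. If $\mu$ is large, then $x$ itself has low risk. If $\mu$ is small, we will flip every variable once, in a carefully chosen order.

In every clause, choose one variable whose literal is true under $x$, and call it the \emph{pivot} of the clause. For $T\subseteq X$, let $c(T)$ be the weight of the clauses whose pivot lies in $T$. The function $c$ is additive, and $c(X)=1$. A clause remains satisfied while its pivot is not flipped, so
\begin{equation}\label{eq:cost}
f(x^{T'})\leq c(T)\qquad\text{for all }T'\subseteq T.
\end{equation}

We say that $T$ \emph{secures} a clause if the clause is tight and $T$ contains one of its variables other than the pivot. Such a clause is satisfied by $x^{T'}$ for every $T'\supseteq T$. Let $R(T)$ be the weight of the clauses not secured by $T$; these include all loose clauses. Note that $R$ does not increase when $T$ grows. Finally, let $\cov(T)$ be the weight of the clauses that contain a variable of $T$. A clause that is not secured is loose, or avoids $T$, or has its pivot in $T$. Therefore
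\begin{equation}\label{eq:unsecured}
R(T)\leq\mu+(1-\cov(T))+c(T).
\end{equation}

We first show that a quarter of the clauses can be secured cheaply.

\begin{lemma}\label{lem:start}
Suppose that $\mu<\frac1{5k}$. One can find in deterministic polynomial time a set $T\subseteq X$ with $R(T)\leq3/4$, and an order of $T$, such that flipping $T$ in this order from $x$ has loss at most $\Lambda$.
\end{lemma}
\begin{proof}
Call a set $T$ \emph{good} if $c(T)\leq\lambda$ and $\cov(T)\geq3/10$. A good set can be flipped in any order by \eqref{eq:cost}. By \eqref{eq:unsecured}, it satisfies
\[
R(T)\leq\frac1{5k}+\frac7{10}+\frac1k\leq\frac34.
\]
So it suffices to find a good set. We will do so in all cases but one.

Call a variable $v$ \emph{expensive} if $c(\{v\})>\lambda$, and \emph{cheap} otherwise. Let $S$ be the set of expensive variables. Since $(k+1)\lambda>1$, we have $|S|\leq k$. Put $j=k-|S|$. Every clause contains at least $j$ cheap variables, and
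\begin{equation}\label{eq:cheap}
c(X\setminus S)\leq1-(k-j)\lambda=\Bigl(j+\frac16\Bigr)\lambda.
\end{equation}

\smallskip\noindent\emph{Case 1: $j\geq1$.}
If a cheap variable $v$ has $\cov(\{v\})\geq3/10$, then $\{v\}$ is good. Suppose that there is no such variable. We grow a set $T$ of cheap variables from the empty set, using the cost-effectiveness rule familiar from budgeted coverage~\cite{KMN99}.

While $\cov(T)<3/10$, put $g(v)=\cov(T\cup\{v\})-\cov(T)$ for each cheap variable $v\notin T$. The clauses that avoid $T$ have weight more than $7/10$, and each of them contains at least $j$ cheap variables. Hence $\sum_v g(v)\geq\frac7{10}j$. By \eqref{eq:cheap}, we have $\sum_v c(\{v\})\leq\frac76j\lambda$. Thus some $v$ satisfies $g(v)>0$ and $c(\{v\})\leq\frac53\lambda\,g(v)$. Add this variable to $T$.

Each step increases $\cov(T)$ by less than $3/10$. So the final set has $3/10\leq\cov(T)<6/10$ and $c(T)\leq\frac53\lambda\,\cov(T)\leq\lambda$. It is good.

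\smallskip\noindent\emph{Case 2: $j=0$.}
Now $|S|=k$, and $c(X\setminus S)\leq\lambda/6$ by \eqref{eq:cheap}. Put $\eta_S=\cov(X\setminus S)$. This is the weight of the clauses whose set of variables is not $S$, so $\eta_S\geq\eta$. If $\eta_S\geq3/10$, then $X\setminus S$ is good.

Suppose that $\eta_S<3/10$. Choose a uniformly random subset $T_0\subseteq X\setminus S$ and, independently, a uniformly random variable $h\in S$. Put $T=T_0\cup\{h\}$. We bound the probability that $x^T$ violates a given clause.

A clause whose set of variables is $S$ is violated for at most one choice of $h$, and hence with probability at most $1/k$. Next, consider a clause with $\ell\geq1$ variables outside $S$. Its literals on these variables are all false with probability $2^{-\ell}$. Its literals on $S$ are all false for at most $\ell$ choices of $h$. Indeed, if one of them is true under $x$, then $h$ must be the variable of that literal. If none of them is true, then $h$ must be one of the $\ell$ variables of $S$ that are not in the clause. So this clause is violated with probability at most $\ell2^{-\ell}/k\leq1/(2k)$. It follows that
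\[
\E\,f(x^T)\leq\frac{1-\eta_S}k+\frac{\eta_S}{2k}\leq\frac{1-\eta/2}k\leq\Lambda.
\]
By conditional expectations, we find $T_0$ and $h$ with $f(x^T)\leq\Lambda$. We flip $T_0$ first, with loss at most $\lambda/6$ by \eqref{eq:cost}, and flip $h$ last.

It remains to bound $R(T)$. A tight clause whose set of variables is $S$ contains $h$. It is secured unless $h$ is its pivot, in which case it is violated by $x^T$. Therefore
\[
R(T)\leq\mu+\eta_S+f(x^T)\leq\frac1{5k}+\frac3{10}+\frac1k\leq\frac34.\qedhere
\]
\end{proof}

Once a quarter of the clauses is secured, there is always an affordable next flip.

\begin{lemma}\label{lem:continue}
Suppose that $\mu<\frac1{5k}$. Let $T\subsetneq X$ satisfy $R(T)\leq3/4$ and $f(x^T)\leq\Lambda$. Then some $v\in X\setminus T$ satisfies $f(x^{T\cup\{v\}})\leq\Lambda$.
\end{lemma}
\begin{proof}
If all tight clauses are secured, then $f(x^{T\cup\{v\}})\leq\mu\leq\Lambda$ for every $v$. Otherwise, some tight clause has its $k-1$ non-pivot variables outside $T$, and so $|X\setminus T|\geq k-1$.

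Let $V$ be the weight of the tight clauses violated by $x^T$. Then $f(x^T)\leq V+\mu$. Each of these clauses has its $k-1$ non-pivot variables outside $T$, and flipping any one of them satisfies it. On the other hand, a clause satisfied by $x^T$ becomes violated under at most one single flip. If it is secured, no flip outside $T$ violates it. Hence
\[
\sum_{v\in X\setminus T}\bigl(f(x^{T\cup\{v\}})-f(x^T)\bigr)\leq R(T)-(k-1)V.
\]
If the right-hand side is at most zero, then some flip does not increase $f$, and we are done. If it is positive, then averaging over at least $k-1$ variables gives a variable $v$ with
\[
f(x^{T\cup\{v\}})\leq f(x^T)+\frac{R(T)}{k-1}-V\leq\mu+\frac{R(T)}{k-1}\leq\frac1{5k}+\frac3{4(k-1)}.
\]
For $k\geq25$, the last expression is less than $0.99/k$, whereas $\lambda>0.99/k$.
\end{proof}

We are ready to prove the stability statement.

\begin{proof}[Proof of \Cref{lem:escape}]
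For $k\geq25$, we have $\delta\leq\frac1{60k^2}$ and $\frac{k-3}{k-1}\geq\frac{11}{12}$. We also have $\lambda\geq\frac1k-\frac1{6k^2}$.

Suppose first that $\mu\geq\frac1{5k}$. By \eqref{eq:r},
\[
\rho(x)\leq\frac{1-\mu}k+\frac{2\mu}{k(k-1)}=\frac1k-\frac{\mu(k-3)}{k(k-1)}\leq\frac1k-\frac{11}{60k^2}.
\]
Thus $\rho(x)+\delta\leq\lambda$, and we take $z=x$.

Suppose next that $\mu<\frac1{5k}$. Flip the set given by \Cref{lem:start}. Then apply \Cref{lem:continue} repeatedly until every variable has been flipped. Its hypothesis is preserved because $R$ does not increase. The resulting sequence has length $n$ and loss at most $\Lambda$, and it ends at $z=x^X$. Under $z$, every tight clause has $k-1\geq2$ true literals. By \eqref{eq:r},
\[
\rho(z)+\delta\leq\frac1{5k}+\frac2{k(k-1)}+\frac1{60k^2}\leq\lambda.\qedhere
\]
\end{proof}

\subsection{The Barrier Bound and the Approximation Algorithm}\label{subsec:combine}
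Apply \Cref{lem:escape} to $x$ and to $y$, and join the two endpoints by \Cref{lem:link}. This yields the following.

\begin{lemma}\label{lem:main}
A reconfiguration sequence from $x$ to $y$ of length at most $6n$ and loss at most $\Lambda$ can be found in deterministic polynomial time.
\end{lemma}

\thmbarrier*
\begin{proof}
The upper bound follows from \Cref{lem:main}, since $\Lambda\leq1/k$. For tightness, take $k$ variables $z_1,\ldots,z_k$ and the $k$ Horn clauses
\begin{equation}\label{eq:guard}
G_i=z_i\lor\bigvee_{j\in[k]\setminus\{i\}}\overline{z_j}\qquad(i\in[k]).
\end{equation}
Both the all-one assignment and the all-zero assignment satisfy them. Every sequence from the former to the latter begins by flipping some $z_i$, and this violates $G_i$.
\end{proof}

\thmapprox*
\begin{proof}
Suppose first that $\eta\geq\lambda/3$. Then $(1-\eta/2)/k\leq(1-\lambda/6)/k=\lambda$, so $\Lambda=\lambda$. The sequence of \Cref{lem:main} has value at least $1-\lambda\geq(1-\lambda)\opt$.

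Suppose next that $\eta<\lambda/3$. Let $S$ be a set of $k$ variables such that the clauses with variable set $S$ have weight $1-\eta$. Let $f_S(z)$ be the weight of those among them that $z$ violates. The function $f_S$ depends only on $z|_S$, and $f_S\leq f\leq f_S+\eta$.

Compute a path from $x|_S$ to $y|_S$ in the cube $\{0,1\}^S$ that minimizes the maximum of $f_S$. This is a bottleneck path problem on $2^k$ vertices. Restricting an optimal reconfiguration sequence to $S$ shows that the minimum is at most $1-\opt$. Follow this path, and then flip the variables outside $S$ on which $x$ and $y$ differ. During these last flips we have $f_S=0$. The whole sequence therefore has value at least $\opt-\eta$. By \Cref{thm:barrier}, $\opt\geq1-1/k\geq1/3$, and so $\eta\leq\lambda\cdot\opt$. The value is again at least $(1-\lambda)\opt$.
\end{proof}

\section{Hardness for General Formulas}\label{sec:hard}
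Our reductions pad the clauses of a source formula with the negations of fresh variables, which we call \emph{flags}. The flags start at $1$, so the padding is false. A sequence can disable the padded clauses by setting flags to $0$, but \emph{guard} clauses as in \eqref{eq:guard} make this costly.

\subsection{PSPACE-hardness}
\thmpspace*
\begin{proof}
Let $(\psi,x,y)$ be an instance of the problem in \Cref{thm:pcrp}, with clauses $C_1,\ldots,C_m$. Introduce flags $z_1,\ldots,z_k$. The formula $\varphi$ consists of
\begin{itemize}[nosep]
\item $m$ copies of the guard $G_i$ from \eqref{eq:guard}, for each $i\in[k]$, and
\item $b$ copies of $C_r\lor\overline{z_1}\lor\cdots\lor\overline{z_{k-3}}$, for each $r\in[m]$.
\end{itemize}
It is an E$k$-CNF formula with $(k+b)m$ clauses. The initial and target assignments extend $x$ and $y$ by setting all flags to $1$. Both satisfy $\varphi$.

If $\psi$ has a sequence of loss zero from $x$ to $y$, we follow it and keep all flags at $1$. This gives $\opt=1$ for $\varphi$.

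Suppose that every sequence for $\psi$ has loss at least $1/b$, and consider any sequence for $\varphi$. If it flips a flag, then the first such flip violates all $m$ copies of some $G_i$. If it flips no flag, then at some point it violates at least $m/b$ clauses of $\psi$, and hence at least $m$ padded clauses. In both cases, the loss is at least $1/(k+b)$.
\end{proof}

To avoid repeated clauses, we add a private variable for each source clause and guard it as well.

\thmdistinct*
\begin{proof}
Let $k\geq\max\{b^2,17\}$ and $s=\lceil\sqrt k\rceil$, so that $b\leq s\leq k/2$. Let $(\psi,x,y)$ be as in the previous proof. Introduce flags $z_1,\ldots,z_k$ and variables $u_1,\ldots,u_m$. For a set $Z$ of flags, write $\overline Z$ for the disjunction of their negations. For each $r\in[m]$, the formula $\varphi$ contains the following clauses:
\begin{enumerate}[label=(\roman*),nosep]
\item for each $i\in[k]$, one clause $z_i\lor\overline{u_r}\lor\overline Z$, where $Z$ is a set of $k-2$ flags other than $z_i$;
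\item $s$ clauses $u_r\lor\overline Z$, for $s$ different sets $Z$ of $k-1$ flags;
\item $s$ clauses $C_r\lor\overline{u_r}\lor\overline Z$, for $s$ different sets $Z$ of $k-4$ flags.
\end{enumerate}
These $(k+2s)m$ clauses are distinct and have width $k$. Extend $x$ and $y$ by setting all new variables to $1$. A sequence of loss zero for $\psi$ gives one for $\varphi$, as before.

Suppose that every sequence for $\psi$ has loss at least $1/b$, and consider any sequence for $\varphi$. Assume first that it flips no flag. At some point, at least $m/b$ clauses $C_r$ are violated. Each such index $r$ contributes $s$ violated clauses, of type (ii) if $u_r=0$ and of type (iii) if $u_r=1$. So at least $sm/b\geq m$ clauses are violated.

Assume next that some flag is flipped. Let $t$ be the number of variables $u_r$ that equal $0$ at the first such flip. Just before this flip, $st$ clauses of type (ii) are violated. Just after it, $m-t$ clauses of type (i) are violated. The larger of these two numbers is at least $ms/(s+1)$.

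In both cases, the loss is at least
\[
\frac s{(s+1)(k+2s)}\geq\frac1k\Bigl(1-\frac1s-\frac{2s}k\Bigr)\geq\frac1k\Bigl(1-\frac4{\sqrt k}\Bigr).\qedhere
\]
\end{proof}

\subsection{NP-hardness}
Here one flag is replaced by a switch, which can be turned on cheaply only if the source formula is nearly satisfied. The use of fresh variables to force a visit to such an assignment goes back to Ito et al.~\cite{IDHPSUU11}.

\thmnp*
\begin{proof}
Let $\psi$ be an instance of the problem in \Cref{thm:hastad} for the given $\varepsilon$, with clauses $C_1,\ldots,C_m$. Introduce a variable $h$ and flags $z_1,\ldots,z_{k-1}$. The formula $\varphi$ consists of
\begin{itemize}[nosep]
\item $m$ copies of $h\lor z_i\lor\bigvee_{j\in[k-1]\setminus\{i\}}\overline{z_j}$, for each $i\in[k-1]$, and
\item $8$ copies of $C_r\lor\overline h\lor\overline{z_1}\lor\cdots\lor\overline{z_{k-4}}$, for each $r\in[m]$.
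\end{itemize}
It has $(k+7)m$ clauses of width $k$. The initial assignment sets $h$ to $0$ and all flags to $1$. The target assignment sets $h$ to $1$ and all flags to $0$. Both set all variables of $\psi$ to $0$. The initial assignment satisfies $\varphi$. So does the target, because $k\geq5$ ensures that each padded clause contains $\overline{z_1}$.

If $\psi$ is satisfiable, first move its variables to a satisfying assignment. Then flip $h$, flip all flags, and reset the variables of $\psi$. No clause is ever violated.

Otherwise, every assignment violates at least $(\frac18-\varepsilon)m$ clauses of $\psi$. In any sequence for $\varphi$, consider the first flip of $h$ or of a flag. If a flag is flipped, then $m$ guards become violated. If $h$ is flipped, then at least $(1-8\varepsilon)m$ padded clauses become violated. The loss is at least $\frac{1-8\varepsilon}{k+7}\geq\frac1{k+7}-\varepsilon$.
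\end{proof}

\section{When Every Variable Occurs in Few Clauses}\label{sec:spread}
In a spread formula, the weight violated at each moment of a random route is concentrated. We can therefore use the probability that a clause is violated at a given moment, which is smaller than the probability that it is ever hit. Random sequences have been used in a similar way for regular instances of \prb{Maxmin $q$-CSP Reconfiguration}~\cite{HO26}.

\subsection{The Algorithm}
\thmspreadalg*
\begin{proof}
Put $L=\lceil k/\varepsilon\rceil$ and $\gamma=\varepsilon^2/(8Lk)$. For each variable $v$, independently choose a uniform bit $a_v$ and two uniform indices $s_v,t_v\in[L]$. We move from $x$ to $a$ in $L$ stages. In stage $i$, we flip the variables $v$ with $a_v\neq x_v$ and $s_v=i$, in any order. We move from $y$ to $a$ in the same way, using the indices $t_v$. Together these moves form a sequence from $x$ to $y$ with $2L$ stages.

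For a stage $\tau$, let $F_\tau$ be the weight of the clauses that are violated at its start or contain a variable flipped during it. Every assignment visited in the stage violates weight at most $F_\tau$.

At the start of a stage, each variable has been flipped independently with some common probability $p\leq1/2$. A clause that initially has $j\geq1$ true literals is then violated with probability
\[
p^j(1-p)^{k-j}\leq p(1-p)^{k-1}\leq\beta_k.
\]
It contains a variable flipped during the stage with probability at most $k/(2L)\leq\varepsilon/2$. Hence $\E F_\tau\leq\beta_k+\varepsilon/2$.

Clauses without a common variable contribute independently to $F_\tau$. Each clause shares a variable with at most a $k\gamma$ fraction of the clauses, so $\operatorname{Var}F_\tau\leq k\gamma$. Therefore
\[
\E\sum_\tau(F_\tau-\E F_\tau)^2\leq2Lk\gamma=\frac{\varepsilon^2}4.
\]
The sum expands into terms indexed by a stage and a pair of clauses. Each term depends on the choices for at most $2k$ variables. Thus the method of conditional expectations finds, in polynomial time, an outcome for which the sum is at most $\varepsilon^2/4$. For this outcome, $F_\tau\leq\beta_k+\varepsilon$ in every stage.
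\end{proof}

\subsection{PSPACE-hardness}
For the lower bound, we replace the $k$ flags by a large pool of flags.

\thmspreadhard*
\begin{proof}
Let $(\psi,x,y)$ be an instance of the problem in \Cref{thm:pcrp}, with $m$ clauses. We may assume that $m\geq B/\gamma$, since smaller instances can be solved directly. For a multiple $N$ of $k$, put
\[
q=\binom{N-N/k}{k-1}\Big/\binom N{k-1}.
\]
As $N$ grows, $q$ tends to $(1-1/k)^{k-1}=k\beta_k$. Fix a constant $N\geq k/\gamma$ for which $q\geq k\beta_k-\varepsilon$, and introduce $N$ flags.

The guards are all clauses that consist of one positive flag and $k-1$ other flags negated. The padded clauses are obtained by extending each clause of $\psi$ by $k-3$ negated flags in all possible ways. Repeat all guards equally often, and all padded clauses equally often, so that the two groups have weights $\frac k{k+b}$ and $\frac b{k+b}$, respectively. The resulting formula has polynomial size. A flag occurs in weight at most $k/N$, and a variable of $\psi$ occurs in weight at most $B/m$. So the formula is $\gamma$-spread. Extend $x$ and $y$ by setting all flags to $1$. A sequence of loss zero for $\psi$ again gives $\opt=1$.

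Suppose that every sequence for $\psi$ has loss at least $1/b$, and consider any sequence for the new formula. The number of flags equal to $0$ starts at zero and changes by at most one in each step. If it ever equals $N/k$, then the fraction of guards violated at that point is
\[
\frac1k\binom{N-N/k}{k-1}\Big/\binom{N-1}{k-1}\geq\frac qk.
\]
Otherwise, fewer than $N/k$ flags equal $0$ at all times. A random set of $k-3$ flags then avoids them with probability at least $q$. At a point where a $1/b$ fraction of $\psi$ is violated, at least a $q/b$ fraction of the padded clauses is violated. In both cases, the loss is at least
\[
\frac q{k+b}\geq\frac k{k+b}\beta_k-\varepsilon.\qedhere
\]
\end{proof}

\section{Conclusion and Future Work}
We showed that the approximation threshold of \MM\ is $1-1/(k+\Theta(1))$, that the worst-case barrier between satisfying assignments is exactly $1/k$ for $k\geq25$, and that the leading constant drops from $1$ to $1/e$ for spread formulas.

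Our results do not give the exact threshold for any single value of $k$, and they leave two questions open.
(1)~Write the polynomial-time threshold as $1-1/(k+c_k)$. If $\cP\neq\NP$, then $1/6\leq c_k\leq7$ for all $k\geq25$. Does $c_k$ converge, and to which value?
(2)~Does the bound $1/k$ of \Cref{thm:barrier} also hold for $3\leq k\leq24$? In this range, we have only the weaker bound of \Cref{cor:allk}.

\end{document}
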